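\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newcommand{\N}{\mathrm{N}}
\newcommand{\ZZ}{\mathbf{Z}}

\title{A direct proof of the norm one formula\\ for cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
Throughout, $R$ is a unital ring, not assumed commutative, on which a
finite group $G$ operates by ring automorphisms. Each subgroup $U$ of $G$
has a norm map
\[
\N_U(x)=\sum_{g\in U} g(x),
\]
and $x\in R$ is said to have norm one for $U$ if $\N_U(x)=1$. By a theorem
of Aljadeff and Ginosar \cite[Theorem~1]{AG}, an element of norm one for
$G$ exists as soon as there is one for each elementary abelian subgroup.

Formulas producing such an element are known in several cases. For
commutative $R$ they are due to Aljadeff \cite{A}. For arbitrary $R$,
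P\'alfy treated $\ZZ/4$ (see \cite[Formula~(2)]{AK0}), and Aljadeff and
Kassel treated cyclic $p$-groups \cite{AK0}, finite abelian groups
\cite{AK1}, and some nonabelian groups \cite{AK2}.

The proof in \cite{AK0} is carried out in the co-induced module
$\mathrm{Hom}(\ZZ[G],R)$, which is used again in \cite[Section~2]{AK1} and
\cite[Section~4]{AK2}. Two auxiliary elements of that module and three
lemmas serve to show that a certain $a\in R$ is invariant under a subgroup
$U$, and then that $a$ has norm one for $G/U$.

This note proves the main theorem of \cite{AK0}, with the same formula and
hypotheses, by a few lines of computation in $R$. The idea is to reverse
the order of the two steps. We sum $a$ over representatives of $G/U$
\emph{before} knowing that it is $U$-invariant. The sum telescopes to $1$,
and this equation itself forces the invariance. No auxiliary module or
lemma is needed.

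I have not found this shortcut in the literature, but the other ingredients
are not new. The formula belongs to Aljadeff and Kassel, as does the final
passage from $a$ to $ax$. The cancellation in (4) below is the one behind
the additive form of Hilbert's Theorem~90. It occurs in
\cite[Lemma~1]{AK0}, where it is traced to
\cite[Chap.~XII, Proposition~1.3]{CE}, and in \cite[Identity~(5)]{K}.

Section~1 states the theorem and a by-product of the argument. Section~2
contains the proofs. Section~3, on which nothing depends, interprets the
computation in cohomology.

\section{Statement of results}

Let $p$ be a prime, let $1\le k<n$, and let $G$ be cyclic of order $p^n$
with generator $\sigma$. Write
\[
q=p^k,\qquad r=p^{n-k},\qquad \tau=\sigma^q,\qquad
S=1+\sigma+\cdots+\sigma^{q-1},
\]
and let $U$ be the subgroup generated by $\tau$, which has order $r$.

\begin{theorem}[Aljadeff and Kassel \cite{AK0}]
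Assume $k\le n/2$ and put $m=p^{n-2k}$. Given $x\in R$ with $\N_U(x)=1$,
set $z=mS(x)-1$ and
\begin{equation}
a=mx+(1-\sigma)\biggl(\,\sum_{i=1}^{r-1}
(1+\tau+\cdots+\tau^{i-1})\bigl(x\,\tau^{-i}(z)\bigr)\biggr).
\end{equation}
The element $ax$ then has norm one for $G$.
\end{theorem}

The case $n=2$, $k=1$ is the corollary stated in \cite{AK0}. Our argument
also shows, with no bound on $k$, that a norm can be divided by $r$.

\begin{proposition}
Let $\N_U(x)=1$, and suppose that $\N_G(y)=rc$ for some $y\in R$ and some
$G$-invariant $c\in R$. Set $z=S(y)-c$, and define $a$ by {\rm(1)} with the
leading term $mx$ replaced by $y$. Then $\N_G(ax)=c$.
\end{proposition}

For example, let $U$ have order $p$, so that $\N_G(x)=p^{n-1}$. Starting
from $y=x$, we reach an element of norm one for $G$ by applying the
proposition $n-1$ times. Each application raises the degree in the
translates of $x$ by at most two, so the result has degree at most $2n-1$.
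Iterating the theorem gives the bound $3^{\lceil\log_2 n\rceil}$.

\section{Proof of the theorem}

The group ring $\ZZ[G]$ is commutative, and in it we have
\begin{equation}
S(1-\sigma)=1-\tau \qquad\text{and}\qquad \N_G=S\,\N_U .
\end{equation}
Since $\N_U(x)=1$,
\begin{equation}
\N_U(z)=mS(1)-\N_U(1)=mq-r=0 .
\end{equation}
Now apply $S$ to (1). By (2), the operator
$S(1-\sigma)(1+\tau+\cdots+\tau^{i-1})$ equals $1-\tau^i$. Adding a zero
term for $i=0$, and using $\tau^i\bigl(x\,\tau^{-i}(z)\bigr)=\tau^i(x)\,z$,
we get
\begin{equation}
\begin{aligned}
S(a)&=mS(x)+\sum_{i=0}^{r-1}(1-\tau^i)\bigl(x\,\tau^{-i}(z)\bigr)\\
    &=(z+1)+x\,\N_U(z)-\N_U(x)\,z=1 .
\end{aligned}
\end{equation}
It follows that $(1-\tau)(a)=(1-\sigma)\bigl(S(a)\bigr)=0$. Thus $U$ fixes
$a$, and
\[
\N_G(ax)=S\bigl(\N_U(ax)\bigr)=S\bigl(a\,\N_U(x)\bigr)=S(a)=1 .
\tag*{$\square$}
\]

\medskip
The proposition is proved in the same way. Equation (3) becomes
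$\N_U(z)=\N_G(y)-rc=0$, and (4) becomes
\[
S(a)=(z+c)+x\,\N_U(z)-\N_U(x)\,z=c .
\]
Hence $(1-\tau)(a)=(1-\sigma)(c)=0$, and $\N_G(ax)=S(a)=c$.
\hfill$\square$

\medskip
Neither proof uses that $p$ is prime. The proposition holds for a cyclic
group of any order $qr$, and the theorem holds, with $m=r/q$, whenever $q$
divides $r$.

\section{A cohomological interpretation}

The choice of $\sigma$ gives the usual identifications
\[
H^2(G/U,R^U)=R^G/S(R^U) \qquad\text{and}\qquad H^2(G,R)=R^G/\N_G(R),
\]
under which inflation from the first group to the second is induced by
multiplication by $r$. An element of norm one for $U$ makes $H^1(U,R)$
vanish, so this inflation map is injective
\cite[Chap.~VII, \S6]{S}. In other words, an invariant $c$ with
$rc\in\N_G(R)$ is of the form $S(a)$ with $a\in R^U$. Equation (4) exhibits
such an $a$.

The hypothesis $k\le n/2$ serves only to give $r=\N_G(mx)$, which says that
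the class of $1$ inflates to zero. In \cite[Section~3]{AK0} this class is
first shifted to degree one, and that shift is what brings in the
co-induced module. The proof above stays in degree two.

\begin{thebibliography}{9}

\bibitem{A} {\sc E.~Aljadeff},
{\it On the surjectivity of some trace maps},
Israel J.~Math.\ 86 (1994), 221--232.

\bibitem{AG} {\sc E.~Aljadeff, Y.~Ginosar},
{\it Induction from elementary abelian subgroups},
J.~Algebra 179 (1996), 599--606.

\bibitem{AK0} {\sc E.~Aljadeff, C.~Kassel},
{\it Explicit elements of norm one for cyclic groups},
arXiv:math/0012038 (2000).

\bibitem{AK1} {\sc E.~Aljadeff, C.~Kassel},
{\it Explicit norm one elements for ring actions of finite abelian groups},
Israel J.~Math.\ 129 (2002), 99--108.

\bibitem{AK2} {\sc E.~Aljadeff, C.~Kassel},
{\it Norm formulas for finite groups and induction from elementary abelian
subgroups}, J.~Algebra 303 (2006), 677--706; arXiv:math/0402145.

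\bibitem{CE} {\sc H.~Cartan, S.~Eilenberg},
{\it Homological algebra}, Princeton University Press, Princeton, 1956.

\bibitem{K} {\sc C.~Kassel},
{\it Homotopy formulas for cyclic groups acting on rings},
Canad.\ Math.\ Bull.\ 51 (2008); arXiv:math/0510222.

\bibitem{S} {\sc J.-P.~Serre},
{\it Local fields}, Grad.\ Texts in Math.\ 67, Springer-Verlag, New York,
1979.

\end{thebibliography}
\end{document}
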